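\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\irc}{irc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Localisation by finite exchanges]{Localisation for constrained transports by finite exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ciosmak's theorems on the irreducible convex paving and on the polar sets of transports constrained by a cone of functions stable under maxima. Both are read off from one lemma: two points may exchange finitely many destinations with a common barycentre, and such an exchange cannot reach a polar set. The accompanying Strassen theorem is reproved as well.

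We work under the topological hypothesis on which the original proofs rest, that compact sets are metrisable. An example shows that with mere separability, as the hypothesis was originally worded, both theorems fail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A martingale transport between two given measures moves mass only within the closures of certain convex sets, the irreducible components. On the line this was found by Beiglb\"ock and Juillet \cite{BJ}, and the polar sets were described by Beiglb\"ock, Nutz and Touzi \cite{BNT}. Pavings of $\mathbb{R}^d$ were constructed by Ghoussoub, Kim and Lim \cite{GKL}, by De March and Touzi \cite{DT} and by Ob\l\'oj and Siorpaes \cite{OS}. Ciosmak \cite{C} extended the theory to transports constrained by a general cone of functions, on spaces of possibly infinite dimension.

We shall prove the three principal theorems of \cite{C}, namely \cite[Theorems 1.4--1.6]{C}, without using any result of that paper.

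\subsection{General setting}

\begin{assumption}\label{as:main}
$\G$ is a convex cone of real functions on a set $\Omega$, which contains the constants and separates points. The set $\Omega$ carries the topology generated by $\G$. A function $p\colon\Omega\to[1,\infty)$ has compact sublevel sets, and $g/p$ is bounded for each $g\in\G$. The measures $\mu,\nu$ are Radon probabilities on $\Omega$ that integrate $p$.
\end{assumption}

This is in force throughout. In \cite{C} the function $p$ is also required to be a supremum of members of $\G$; we shall not need that.

Let $\F$ be the cone of finite maxima of members of $\G$, and put $\A=\G-\G$ and $\B=\G\cap(-\G)$. We write $\mu\prec_\F\nu$ if $\int f\,d\mu\le\int f\,d\nu$ for all $f\in\F$. Let $\Gamma(\mu,\nu)$ be the set of Radon measures on $\Omega\times\Omega$ with marginals $\mu,\nu$. The set $\Gamma_\F(\mu,\nu)$ of \emph{$\F$-transports} consists of those $\pi\in\Gamma(\mu,\nu)$ for which
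\begin{equation}\label{eq:transport}
\int h(x)f(x)\,d\mu(x)\le\int h(x)f(y)\,d\pi(x,y)
\end{equation}
for all $f\in\F$ and all bounded Borel $h\ge0$. A Borel set $U\subset\Omega\times\Omega$ is \emph{polar} if it is null for every $\F$-transport. Its sections are $U_x=\{y\mid(x,y)\in U\}$.

We norm $\A$ by $\sup|a|/p$ and give $\A^*$ the weak* topology. The Gelfand transform $\Phi\colon\Omega\to\A^*$, $\Phi(x)(a)=a(x)$, is continuous. A set $S\subset\Omega$ is \emph{$\A$-convex} if $S=\Phi^{-1}(\Conv\Phi(S))$. By $R_\B\colon\A^*\to\B^*$ we denote the restriction map.

\subsection{Metrisability}

For the paving and for the polar sets we need one more hypothesis.

\begin{assumption}\label{as:met}
Compact subsets of $\Omega$ are metrisable.
\end{assumption}

It holds as soon as countably many functions in $\G$ separate points, in particular if $\G$ is separable. Thus it covers $\mathbb{R}^d$ and the duals of separable Banach spaces with their weak* topologies.

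In \cite{C} the hypothesis is worded as separability of $\Omega$. Assumption~\ref{as:met} is inferred from it in \cite[Lemma 6.2 and Remark 6.3]{C}, and the later proofs rely on this. The inference is not valid. We show in Section~\ref{s:example} that, with separability alone, Theorems~\ref{thm:paving} and~\ref{thm:polar} are false. The hypothesis must therefore be read in the way in which \cite{C} uses it.

\subsection{Strassen theorem}

The first theorem extends that of Strassen \cite{S}. It does not require Assumption~\ref{as:met}.

\begin{theorem}\label{thm:strassen}
The set $\Gamma_\F(\mu,\nu)$ is non-empty if and only if $\mu\prec_\F\nu$.
\end{theorem}

\subsection{Irreducible components}

A \emph{disintegration} of $\pi\in\Gamma_\F(\mu,\nu)$ is a Borel kernel $(\lambda_x)_{x\in\Omega}$ of Radon probabilities such that $\pi(W)=\int\lambda_x(W_x)\,d\mu(x)$ for all Borel $W\subset\Omega\times\Omega$. Let $\Lambda_\F(\mu,\nu)$ be the set of all disintegrations of all $\F$-transports. We call $\lambda\in\Lambda_\F(\mu,\nu)$ \emph{maximal} if every $\lambda'\in\Lambda_\F(\mu,\nu)$ satisfies $\supp\lambda'_x\subset\supp\lambda_x$ for $\mu$-almost every $x$. Maximal disintegrations exist by Proposition~\ref{pro:max}. For such $\lambda$ put
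\begin{equation*}
S(x)=\supp\lambda_x,\qquad K(x)=\cl\Conv\Phi(S(x)),\qquad\irc(x)=\rint K(x).
\end{equation*}
Up to a $\mu$-null set of points $x$, these do not depend on the choice of $\lambda$. The relative interior $\irc(x)$ is the \emph{irreducible component} of $x$.

An $\F$-transport with disintegration $\lambda'$ is \emph{local} if $\Phi(\supp\lambda'_x)$ spans a finite-dimensional space for $\mu$-almost every $x$. The main theorem reads as follows.

\begin{theorem}\label{thm:paving}
Let Assumption~\ref{as:met} hold, let $\mu\prec_\F\nu$ and let every $\F$-transport be local. Then there is a Borel set $B$, $\mu(B)=1$, with the following properties.
\begin{enumerate}
\item\label{i:part} For $x,x'\in B$ the sets $\irc(x)$ and $\irc(x')$ are equal or disjoint. They are non-empty and convex, and their preimages under $\Phi$ are $\A$-convex.
\item\label{i:stay} For each $\lambda'\in\Lambda_\F(\mu,\nu)$ we have $\supp\lambda'_x\subset\Phi^{-1}(\cl\irc(x))$ for $\mu$-almost every $x$.
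\item\label{i:small} The components are the smallest convex sets satisfying \textup{(\ref{i:stay})}. That is, if convex sets $C(x)\subset\A^*$ also satisfy it, then for $\mu$-almost every $x$ we have $\cl\irc(x)\subset\cl C(x)$, and $\irc(x)\subset C(x)$ if the two closures coincide.
\item\label{i:own} For $x\in B$ we have $R_\B\Phi(x)\in R_\B(\irc(x))$. In particular, if $\G$ is a linear space, then $\Phi(x)\in\irc(x)$.
\end{enumerate}
\end{theorem}

Item (\ref{i:small}) spells out the minimality established in \cite[Section 13]{C}. One cannot ask for $\irc(x)\subset C(x)$ unconditionally: for martingale transports on the line with $\mu=\nu=\delta_0$ the component is $\{0\}$, while the interval $(0,1)$ satisfies (\ref{i:stay}) too.

\subsection{Polar sets}

Inside the components the constraint creates no new polar sets. A statement of this form was conjectured for martingale transports in \cite[Conjecture 1.3]{OS}; see \cite{DT} for the polar sets in that case.

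\begin{theorem}\label{thm:polar}
Under the hypotheses of Theorem~\ref{thm:paving}, let $U\subset\Omega\times\Omega$ be a Borel set with $\Phi(U_x)\subset\irc(x)$ for $\mu$-almost every $x$. Then $U$ is polar if and only if
\begin{equation}\label{eq:trivial}
U\subset(N_1\times\Omega)\cup(\Omega\times N_2)
\end{equation}
for some Borel sets $N_1,N_2$ with $\mu(N_1)=\nu(N_2)=0$.
\end{theorem}

\subsection{Methods of proofs}

\subsubsection{Previous approaches}

The arguments of \cite{DT} and \cite{OS} go through convex functions and their limits. In \cite{C} the paving is obtained by exchanging pieces of two conditional measures that have a common barycentre, and by Kellerer's theorem \cite{K}. The pieces are chosen by measurable selection in a space of measures. The polar sets are then treated by a separate and longer argument. It involves disintegration along the components, exhaustion by polytopes, compactness of convex functions, the Koml\'os theorem and a second application of the Strassen theorem.

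\subsubsection{Finite exchanges}

We keep from \cite{C} the idea of an exchange, but exchange only finitely many points. Suppose that an $\F$-transport sends mass from $x'$ to $y$, and that $\Phi(y)$ lies in the component of $x$. Then $\Phi(y)$ is an average of finitely many destinations of $x$. The point $x$ can hand these over to $x'$ and receive $y$ in return, with no change in the marginals or in the barycentres. So $(x,y)$ should lie outside any given polar set.

Lemma~\ref{lem:exchange} makes this precise. Applied to $U$, it gives Theorem~\ref{thm:polar} at once. Applied to a polar set containing all pairs with $y\notin S(x)$, it gives the paving. Its proof uses Kellerer's theorem, for several marginals, and a Borel choice of finitely many real weights.

The lemma is a form of the monotonicity principle, for the cost $-\mathbf{1}_U$, with respect to which every $\F$-transport is optimal. That principle, and the scheme of proof that we follow, are due to Beiglb\"ock, Goldstern, Maresch and Schachermayer \cite{BGMS}, Beiglb\"ock and Juillet \cite{BJ} and Beiglb\"ock and Griessler \cite{BG}; see also \cite{Z}. Monotonicity has been combined with convex pavings for particular martingale couplings in \cite{BBHK} and in \cite[Section 2]{BHP}. Our contribution is the observation that, for this degenerate cost, it yields both structure theorems.

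The two auxiliary arguments follow known lines. Theorem~\ref{thm:strassen} is proven by the method of finite partitions from the comparison of experiments, cf.\ \cite{Bl,CFM}. A maximal disintegration is obtained by mixing a maximising sequence, as in \cite{DT}.

\section{Preliminaries}

We quote two theorems. The first follows from Kellerer's duality \cite{K} and is stated in \cite[Proposition 2.1]{BGMS}. The second is due to Arsenin and Kunugui, see \cite[Theorem 18.18]{Ke}.

\begin{theorem}\label{thm:kellerer}
Let $\pi$ be a probability on a standard Borel space $Z$, let $k\ge2$, and let $E\subset Z^k$ be Borel. Suppose that $\kappa(E)=0$ for every probability $\kappa$ on $Z^k$ whose $k$ marginals all equal $\pi$. Then $E\cap M^k=\emptyset$ for some Borel $M\subset Z$ with $\pi(M)=1$.
\end{theorem}

\begin{theorem}\label{thm:selection}
Let $X$ be standard Borel, let $Y$ be Polish, and let $P\subset X\times Y$ be a Borel set with $\sigma$-compact sections $P_x$. Then $\{x\mid P_x\ne\emptyset\}$ is Borel, and on it there is a Borel map whose graph lies in $P$.
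\end{theorem}

We shall also use that a non-empty finite-dimensional convex set $C$ satisfies
\begin{equation}\label{eq:rint}
\rint\cl C=\rint C\ne\emptyset\quad\text{and}\quad\cl\rint C=\cl C,
\end{equation}
see \cite[Theorems 6.2 and 6.3]{R}.

\begin{lemma}\label{lem:test}
A measure $\pi\in\Gamma(\mu,\nu)$ is an $\F$-transport if and only if
\begin{equation}\label{eq:test}
\int_Ag\,d\mu\le\int\mathbf{1}_A(x)g(y)\,d\pi(x,y)\quad\text{for all }g\in\G\text{ and all Borel }A\subset\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Necessity is clear. Given $f=\max_ig_i$, split $A$ into Borel sets $A_i$ on which $f=g_i$, apply \eqref{eq:test} to each pair $g_i,A_i$, and use $g_i\le f$. This gives \eqref{eq:transport} for $h=\mathbf{1}_A$. General $h$ are uniform limits of non-negative combinations of indicators.
\end{proof}

\section{Existence of transports}

\begin{proof}[Proof of Theorem~\ref{thm:strassen}]
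Taking $h=1$ in \eqref{eq:transport} shows that the order is necessary. Suppose now that $\mu\prec_\F\nu$.

The space $\Omega$ is Hausdorff and completely regular. The set $\Gamma(\mu,\nu)$ is uniformly tight and weakly closed among Radon measures, so it is weakly compact by Prokhorov's theorem \cite[Theorem 8.6.7]{Bo}. The right-hand side of \eqref{eq:test} is continuous on $\Gamma(\mu,\nu)$. Indeed, it is approximated uniformly in $\pi$ if we replace first $g$ in $L^1(\nu)$, and then $\mathbf{1}_A$ in $L^1(\mu)$, by bounded continuous functions. By compactness, it suffices to satisfy \eqref{eq:test} for all $g\in\G$ and for the sets $A_1,\dots,A_k$ of a given finite Borel partition of $\Omega$.

Let $P$ be the convex, weakly* compact set of all $u\in L^\infty(\nu)^k$ with $u_i\ge0$ and $\sum_iu_i=1$. For $g\in\G^k$ put
\begin{equation*}
L(u,g)=\sum_{i=1}^k\Big(\int u_ig_i\,d\nu-\int_{A_i}g_i\,d\mu\Big).
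\end{equation*}
With $f=\max_ig_i\in\F$ we have
\begin{equation*}
\max_{u\in P}L(u,g)=\int f\,d\nu-\sum_{i=1}^k\int_{A_i}g_i\,d\mu\ge\int f\,d\nu-\int f\,d\mu\ge0.
\end{equation*}
The function $L$ is affine in each variable and continuous in $u$. By the minimax theorem \cite{F}, a single $u\in P$ satisfies $L(u,g)\ge0$ for all $g\in\G^k$. Thus $\int u_ig\,d\nu\ge\int_{A_i}g\,d\mu$ for all $i$ and all $g\in\G$. The choice $g=\pm1$ gives $\int u_i\,d\nu=\mu(A_i)$. Hence the following sum of Radon products has the required properties:
\begin{equation*}
\pi=\sum_{i\colon\mu(A_i)>0}\frac{1}{\mu(A_i)}(\mathbf{1}_{A_i}\mu)\otimes(u_i\nu).\qedhere
\end{equation*}
\end{proof}

\section{Maximal disintegrations}

In this and the next three sections we suppose that Assumption~\ref{as:met} holds and that $\mu\prec_\F\nu$.

The sets $\Omega_n=\{p\le n\}$ are compact and metrisable, and they cover $\Omega$. Let $(V_j)$ enumerate the members of countable bases of all the $\Omega_n$. These are Borel sets, and each open subset of $\Omega$ is a union of some of them. It follows that $\Omega$ is a standard Borel space, that the Borel $\sigma$-algebra of $\Omega^k\times\mathbb{R}^l$ is the product $\sigma$-algebra, and that finite Borel measures on $\Omega^k$ are Radon. In particular, every $\F$-transport has a disintegration.

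\begin{proposition}\label{pro:max}
There exist $\lambda\in\Lambda_\F(\mu,\nu)$ and a polar Borel set $N$ that contains all pairs $(x,y)$ with $y\notin\supp\lambda_x$. This $\lambda$ is maximal.
\end{proposition}

\begin{proof}
The set $\Lambda_\F(\mu,\nu)$ is non-empty by Theorem~\ref{thm:strassen}, and it is stable under countable convex combinations. For each $j$ choose a sequence in it along which $\mu\{x\mid\lambda_x(V_j)>0\}$ tends to its supremum. Let $\lambda$ be a convex combination, with positive weights, of all the chosen kernels. It attains all these suprema. Put
\begin{equation*}
N=\bigcup_j\{x\mid\lambda_x(V_j)=0\}\times V_j.
\end{equation*}
If $y\notin\supp\lambda_x$, then $y$ has a $\lambda_x$-null open neighbourhood, so $(x,y)\in N$.

Let $\lambda'\in\Lambda_\F(\mu,\nu)$. As $\frac12(\lambda+\lambda')$ does not exceed the suprema, $\lambda'_x(V_j)=0$ for $\mu$-almost every $x$ with $\lambda_x(V_j)=0$. So $\lambda'_x(N_x)=0$ for $\mu$-almost every $x$. This shows both that $N$ is polar and that $\lambda$ is maximal.
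\end{proof}

We fix these $\lambda$ and $N$, use $\lambda$ to define $S(x)$, $K(x)$ and $\irc(x)$, and let $\pi$ be the $\F$-transport that $\lambda$ disintegrates.

\section{Finite exchanges}

Below $\Cone$ denotes the set of finite linear combinations with non-negative coefficients.

\begin{lemma}\label{lem:exchange}
Let $U$ be a polar Borel set. There is a $\sigma$-compact set $M\subset\Omega\times\Omega$ with $\pi(M)=1$ such that, for all $x,x',y\in\Omega$,
\begin{equation*}
y\in M_{x'}\ \text{ and }\ \Phi(y)\in\Cone\Phi(M_x)-\Cone\Phi(M_{x'})\quad\text{imply}\quad(x,y)\notin U.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $n\ge1$ and put $k=2n+1$. Let $E_n\subset(\Omega\times\Omega)^k$ be the set of tuples of the form
\begin{equation*}
z=\big((x',y),\ (x',y'_1),\dots,(x',y'_n),\ (x,y_1),\dots,(x,y_n)\big)
\end{equation*}
such that $(x,y)\in U$ and, for some $s,t\in[0,\infty)^n$,
\begin{equation}\label{eq:balance}
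\Phi(y)+\sum_{i=1}^nt_i\Phi(y'_i)=\sum_{i=1}^ns_i\Phi(y_i).
\end{equation}
Equation \eqref{eq:balance} is a closed condition on $(z,s,t)$. By Theorem~\ref{thm:selection}, $E_n$ is Borel, and we may take $s,t$ to be Borel functions of $z\in E_n$. Evaluating \eqref{eq:balance} at $1\in\A$ gives $c:=\sum_is_i=1+\sum_it_i$. So
\begin{equation*}
\alpha=\frac1c\sum_{i=1}^ns_i\delta_{y_i}\quad\text{and}\quad\beta=\frac1c\Big(\delta_y+\sum_{i=1}^nt_i\delta_{y'_i}\Big)
\end{equation*}
are probabilities, depending on $z$, that give the same integral to each $a\in\A$.

Let $\kappa$ be any probability on $(\Omega\times\Omega)^k$ all of whose marginals equal $\pi$. Define
\begin{equation*}
\rho_-=\frac1k\int_{E_n}(\delta_x\otimes\alpha+\delta_{x'}\otimes\beta)\,d\kappa,\qquad
\rho_+=\frac1k\int_{E_n}(\delta_x\otimes\beta+\delta_{x'}\otimes\alpha)\,d\kappa.
\end{equation*}
The first integrand is at most the sum of the Dirac measures at the $k$ entries of $z$. Therefore $\rho_-\le\pi$. The measures $\rho_-$ and $\rho_+$ have the same marginals, so both integrate $p$ in the second variable. By the property of $\alpha$ and $\beta$, they give the same value to the right-hand side of \eqref{eq:test}. Lemma~\ref{lem:test} shows that $\pi-\rho_-+\rho_+$ is an $\F$-transport. Since $U$ is polar,
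\begin{equation*}
0=\rho_+(U)\ge\frac1k\int_{E_n}\frac1c\,d\kappa,
\end{equation*}
and hence $\kappa(E_n)=0$.

Theorem~\ref{thm:kellerer} yields a Borel set $M(n)$ of full $\pi$-measure such that no tuple in $E_n$ has all its entries in $M(n)$. Take for $M$ a $\sigma$-compact subset of $\bigcap_nM(n)$ of full measure. If the implication failed, then, adding terms with zero coefficients if necessary, we would obtain a tuple in some $E_n$ with all entries in $M$.
\end{proof}

\section{Irreducible components}

Suppose from now on that all $\F$-transports are local, so that $K(x)$ is finite-dimensional for $\mu$-almost every $x$.

\begin{lemma}\label{lem:fill}
Let $M$ be a Borel set with $\pi(M)=1$. For $\mu$-almost every $x$ the set $M_x\cap S(x)$ is dense in $S(x)$, and $\irc(x)\subset\Conv\Phi(M_x)$.
\end{lemma}

\begin{proof}
For $\mu$-almost every $x$ the set $M_x\cap S(x)$ has full $\lambda_x$-measure, so it is dense in the support $S(x)$. Then $\Conv\Phi(M_x\cap S(x))$ has closure $K(x)$. By \eqref{eq:rint} it contains $\rint K(x)$.
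\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
Let $M$ be given by Lemma~\ref{lem:exchange} for the polar set $N$ of Proposition~\ref{pro:max}. Let $B$ be a Borel set of full $\mu$-measure on which $K(x)$ is finite-dimensional, $\int p\,d\lambda_x<\infty$, and the conclusion of Lemma~\ref{lem:fill} holds.

(\ref{i:part}) Let $x,x'\in B$ and $u\in\irc(x)\cap\irc(x')$. Take any $y\in M_{x'}\cap S(x')$. For small $\epsilon>0$ the point $v=u+\epsilon(u-\Phi(y))$ still lies in $\irc(x')$. By Lemma~\ref{lem:fill},
\begin{equation*}
\Phi(y)=\frac{1+\epsilon}{\epsilon}u-\frac1\epsilon v\in\Cone\Phi(M_x)-\Cone\Phi(M_{x'}).
\end{equation*}
Lemma~\ref{lem:exchange} gives $(x,y)\notin N$, whence $y\in S(x)$. Such points $y$ are dense in $S(x')$, so $S(x')\subset S(x)$. By symmetry the two supports are equal, and so are the components. The components are non-empty by \eqref{eq:rint} and convex, and the preimage under $\Phi$ of any convex set is $\A$-convex.

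(\ref{i:stay}) This is the maximality of $\lambda$, as $\cl\irc(x)=K(x)$ by \eqref{eq:rint}.

(\ref{i:small}) The hypothesis on $C$, used for $\lambda$ itself, gives $K(x)\subset\cl C(x)$ for $\mu$-almost every $x$. In the case of equality, \eqref{eq:rint} gives $\irc(x)=\rint C(x)\subset C(x)$.

(\ref{i:own}) For $x\in B$ define $m_x\in\A^*$ by $m_x(a)=\int a\,d\lambda_x$. We claim that $m_x\in\irc(x)$. Otherwise we could separate $m_x$ properly from $K(x)$ in the finite-dimensional space that they span \cite[Theorem 11.3]{R}. Every linear functional on that space is the evaluation at some $a\in\A$. We would thus find $a$ with $a\le m_x(a)$ on $S(x)$, the inequality being strict somewhere on $S(x)$. As $a$ is continuous, this would give $\int a\,d\lambda_x<m_x(a)$, which is absurd.

For each $b\in\B$, condition \eqref{eq:test} for $\pm b$ gives $m_x(b)=b(x)$ for $\mu$-almost every $x$. The set $\{b\in\B\mid|b|\le p\}$ embeds in the separable metrisable space $\prod_n\mathcal{C}(\Omega_n)$. Its members are therefore pointwise limits of sequences from a fixed countable subset. Remove from $B$ the null sets corresponding to this subset. By dominated convergence, $R_\B m_x=R_\B\Phi(x)$ for all remaining $x$. Finally, if $\G$ is linear, then $\B=\A$.
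\end{proof}

\section{Polar sets}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
A set satisfying \eqref{eq:trivial} is null for every measure in $\Gamma(\mu,\nu)$. Conversely, let $U$ be polar and let $M$ be given by Lemma~\ref{lem:exchange}. By the hypothesis on $U$ and Lemma~\ref{lem:fill}, there is a $\mu$-null Borel set $N_1$ such that
\begin{equation*}
\Phi(U_x)\subset\irc(x)\subset\Conv\Phi(M_x)\quad\text{for }x\notin N_1.
\end{equation*}
The projection $\bigcup_{x'}M_{x'}$ of $M$ is $\sigma$-compact and has full $\nu$-measure. Let $N_2$ be its complement.

Suppose that $(x,y)\in U$ with $x\notin N_1$ and $y\notin N_2$. Then $y\in M_{x'}$ for some $x'$, and $\Phi(y)\in\Cone\Phi(M_x)$. This contradicts Lemma~\ref{lem:exchange}.
\end{proof}

\section{Issues in the non-metrisable case}\label{s:example}

Nothing above depends on this section. Its purpose is to justify Assumption~\ref{as:met}.

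\begin{proposition}
There exist a linear space $\G$ and measures $\mu\prec_\F\nu$ satisfying Assumption~\ref{as:main} with $p=1$, such that $\Omega$ is compact and separable, a maximal disintegration exists and all $\F$-transports are local, but Theorem~\ref{thm:paving}\textup{(\ref{i:part})} and the conclusion of Theorem~\ref{thm:polar} both fail.
\end{proposition}

\begin{proof}
\textbf{Step 1. The space.}
Let $m$ be the uniform measure on $T=\{-1,1\}^{\mathbb{N}}$. Let $\Omega=T\times\{-1,1\}\times\{0,\dots,4\}$, let $q\colon\Omega\to T$ be the projection, and let $D_j$ be the set of points with last coordinate $j$. Put $\epsilon^j_n=-1$ if $j\in\{1,2,3\}$ and $n\equiv j\pmod3$, and $\epsilon^j_n=1$ otherwise. Put $w_0=w_4=1$ and $w_1=w_2=w_3=3$, so that
\begin{equation}\label{eq:mean}
\frac14\sum_{j=1}^4w_j\epsilon^j_n=1=w_0\epsilon^0_n\quad\text{for all }n.
\end{equation}
For $t\in T$ define $\phi_t(t,\sigma,j)=\sigma$, and $\phi_t(s,\sigma,j)=\epsilon^j_ns_n$ if $n$ is the first index with $s_n\ne t_n$. Let $\G$ be spanned by the functions $w_j\phi_t(s,\sigma,j)$, $t\in T$, and by the functions $(s,\sigma,j)\mapsto f_j(s)$, where $f_j\in\mathcal{C}(T)$ and $f_0=\frac14(f_1+\dots+f_4)$. This space contains the constants and separates points.

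Each $D_j$ is open and closed. Order $T$ lexicographically by the sequences $(\epsilon^j_ns_n)_n$. Then $\phi_t$ changes sign on $D_j$ between $(t,-1,j)$ and $(t,1,j)$, and $D_j$ is the part of the split interval that lies over a Cantor set. We use the standard properties of the split interval, cf.\ \cite[419L]{Fr}. The space $D_j$ is compact and separable, its open sets are $\sigma$-compact, and each of its Borel sets differs by a countable set from the preimage of a Borel subset of $T$.

Choosing $t$ according to $m$ and $\sigma$ uniformly thus defines a Radon measure $m_j$ on $D_j$. Moreover,
\begin{equation}\label{eq:both}
\text{an }m_0\text{-null Borel set misses both points }(t,\pm1,0)\text{ for }m\text{-almost every }t.
\end{equation}
Set $\mu=m_0$ and $\nu=\frac15(m_0+\dots+m_4)$.

\textbf{Step 2. A transport.}
For $x=(t,\sigma,i)$ put
\begin{equation*}
\lambda_x=\frac15\big(\delta_{(t,\sigma,0)}+\delta_{(t,\sigma,4)}\big)+\frac1{10}\sum_{j=1}^3\big(\delta_{(t,1,j)}+\delta_{(t,-1,j)}\big).
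\end{equation*}
This is a Borel kernel, by the description of the Borel sets. We check that the formula $\pi(W)=\int\lambda_x(W_x)\,d\mu(x)$ defines a Radon measure. On $D_0\times D_0$ and on $D_0\times D_4$ it gives a continuous image of $\frac15\mu$.

Let $j\in\{1,2,3\}$ and let $W\subset D_0\times D_j$ be open. Let $O$ be the interior of the set of those $s\in T$ for which all four pairs $((s,\pm1,0),(s,\pm1,j))$ lie in $W$. Suppose that $((t,\sigma,0),(t,\sigma',j))\in W$. Then $W$ contains all $(x,y)\in D_0\times D_j$ with $q(x),q(y)$ near $t$ and $\phi_t(x)=\sigma$, $\phi_t(y)=\sigma'$. So $O$ contains the cylinder $[t_1,\dots,t_{n-1},\sigma]$ for every large $n$ with $t_n=-\sigma$ and $\epsilon^j_n=\sigma\sigma'$. For almost every $t$ there are infinitely many such $n$, whatever $\sigma,\sigma'$ are, and then $O$ has upper density at least $\frac12$ at $t$. By the Lebesgue density theorem, almost every such $t$ lies in $O$. Hence
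\begin{equation*}
\lambda_x(W_x)=\tfrac15\mathbf{1}_O(q(x))\quad\text{for }\mu\text{-almost every }x.
\end{equation*}
By Dynkin's lemma the integrand defining $\pi$ is $\mu$-measurable for all Borel sets. The pairs lying over a compact set $C\subset O$ form a compact subset of $W$ of measure $\frac15m(C)$. So $\pi$ is inner regular on open sets, and is therefore Radon.

The marginals of $\pi$ are $\mu$ and $\nu$. By \eqref{eq:mean}, each $a\in\G$ satisfies $\int a\,d\lambda_x=a(x)$ for all $x\in D_0$ outside a finite set. Thus $\pi\in\Gamma_\F(\mu,\nu)$, and $\mu\prec_\F\nu$.

\textbf{Step 3. Maximality.}
Let $\pi'\in\Gamma_\F(\mu,\nu)$ and let $f\in\mathcal{C}(T)$ be injective. Since $f\circ q$ and its square lie in the linear space $\G$, we have $\int(f(q(y))-f(q(x)))^2\,d\pi'=0$. So $\pi'$ is concentrated on the closed set $Q=\{(x,y)\mid q(x)=q(y)\}$.

For $j\in\{0,4\}$ let $U^j$ be the set of all pairs $((t,\sigma,0),(t,-\sigma,j))$. Each such pair is the only point of $Q$ in the open set
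\begin{equation*}
\{(x,y)\in D_0\times D_j\mid\phi_t(x)=\sigma,\ \phi_t(y)=-\sigma\}.
\end{equation*}
Hence $U^j$ is open in $Q$, and its compact subsets are finite. As $\pi'$ is Radon and $\mu$ has no atoms, $\pi'(U^j)=0$. Any disintegration of $\pi'$ is therefore carried by the eight atoms of $\lambda_x$ for $\mu$-almost every $x$. So $\lambda$ is maximal and all $\F$-transports are local.

\textbf{Step 4. The components.}
Fix $t\in T$. Let $e_1,\dots,e_4$ be the standard basis of $\mathbb{R}^4$ and let $e_0$ be its mean. By \eqref{eq:mean}, the restrictions of the members of $\G$ to $q^{-1}(t)$ are exactly the linear functions of $(e_j,w_j\sigma)\in\mathbb{R}^4\times\mathbb{R}$. We may thus identify $\Phi(t,\sigma,j)$ with this point. Then $K(t,\sigma,0)$ is the convex hull of $(e_0,\sigma)$, $(e_4,\sigma)$ and $(e_j,\pm3)$, $j=1,2,3$.

Its section over $e_0$ is $[\frac{\sigma-9}4,\frac{\sigma+9}4]$, which contains $[-2,2]$, and $e_0$ lies in the relative interior of the simplex $\Conv\{e_1,\dots,e_4\}$. By \cite[Theorem 6.8]{R}, both points $\Phi(t,\pm1,0)=(e_0,\pm1)$ belong to $\irc(t,\sigma,0)$. On the other hand, the section over $e_4$ is $\{\sigma\}$.

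So $\irc(t,1,0)$ and $\irc(t,-1,0)$ intersect and are distinct. By \eqref{eq:both}, Theorem~\ref{thm:paving}(\ref{i:part}) fails for every Borel $B$ of full measure. Likewise, $U^0$ is polar and $\Phi$ maps its sections into the components. By \eqref{eq:both} and $m_0\le5\nu$, it does not satisfy \eqref{eq:trivial}.
\end{proof}

\end{document}
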